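\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{\bs{x}}\newcommand{\by}{\bs{y}}\newcommand{\bz}{\bs{z}}
\newcommand{\bw}{\bs{w}}\newcommand{\bu}{\bs{u}}\newcommand{\bv}{\bs{v}}
\newcommand{\be}{\bs{e}}\newcommand{\ba}{\bs{a}}\newcommand{\bA}{\bs{A}}
\newcommand{\bO}{\bs{O}}\newcommand{\bF}{\bs{F}}\newcommand{\bS}{\bs{S}}
\newcommand{\bPhi}{\bs{\Phi}}\newcommand{\bPsi}{\bs{\Psi}}
\newcommand{\bLam}{\bs{\Lambda}}\newcommand{\bom}{\bs{\omega}}
\newcommand{\bxi}{\bs{\xi}}\newcommand{\bnu}{\bs{\nu}}
\newcommand{\bze}{\bs{\zeta}}\newcommand{\bep}{\bs{\epsilon}}
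\newcommand{\tb}{\tilde{\bs{b}}}\newcommand{\tth}{\tilde{\bs{h}}}
\newcommand{\tm}{\tilde{\bs{m}}}\newcommand{\tq}{\tilde{\bs{q}}}
\newcommand{\dopt}{\delta_{\mathrm{opt}}}
\newcommand{\dun}{\delta_{\mathrm{un}}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Universal State Evolution and the Optimal Reconstruction Threshold
for Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-sparse vector of dimension $N$, with $k=o(N)$, is to be recovered from
about $\delta k\log(N/k)$ generalized linear measurements. For orthogonally
invariant sensing matrices, Takeuchi derived state evolution for generalized
orthogonal approximate message-passing (GOAMP) under strong hypotheses on the
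inner denoiser. His reconstruction threshold lies strictly above the
information-theoretic one. This paper proves state evolution for a variant of
GOAMP whose inner denoiser essentially only has to vanish on an explicit
interval. The same recursion governs orthogonally invariant matrices,
subsampled discrete cosine and Hadamard matrices, and their spatially coupled
versions. For linear measurements with noise variance $\sigma^2$, minimum
amplitude $u_{\min}$, and eigenvalue distribution $\Lambda$, spatial coupling
lowers the threshold from
$2/\E[u_{\min}^2\Lambda/(\sigma^2+u_{\min}^2\Lambda)]$ to
$2/\E[\log(1+u_{\min}^2\Lambda/\sigma^2)]$ without changing any singular value.
More generally, for every amplitude distribution the algorithm attains the
smallest threshold possible for any estimator and any matrix with the given
singular values. With discrete cosine transforms it runs in
$\mathcal{O}(N\log N)$ time.
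\end{abstract}

\section{Introduction}
\subsection{Sparse Signal Reconstruction}
\IEEEPARstart{L}{et} $\bx\in\R^N$ have $k$ non-zero elements and power
$\E[\|\bx\|_2^2]=P$. It is observed through
\begin{equation}\label{model}
\by=g(\bz,\bw),\qquad \bz=\bA\bx,
\end{equation}
where $g:\R^2\to\R$ acts element-wise. The sensing matrix
$\bA\in\R^{M\times N}$, the signal $\bx$, and the noise $\bw\in\R^M$ are
independent. By the \emph{linear measurement} we mean $g(z,w)=z+w$ with
$\bw\sim\mathcal{N}(\bs0,\sigma^2\bs I_M)$ and $\sigma>0$. All limits are taken
in the sublinear sparsity limit
\begin{equation}\label{limit}
k\to\infty,\qquad \frac kN\to0,\qquad
\frac{M}{k\log(N/k)}\to\delta\in(0,\infty).
\end{equation}
In particular, $k/M\to0$ and $M/N\to0$. An estimator $\hat{\bx}$ is
\emph{error-free} if $\|\hat{\bx}-\bx\|_2\to0$ in probability. The infimum of
the $\delta$ for which a scheme is error-free is its reconstruction threshold.

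For Gaussian matrices and constant non-zero elements, Reeves, Xu, and
Zadik~\cite{RXZ} located the information-theoretic threshold at
$2/\log(1+P/\sigma^2)$, under conditions on the sparsity and the noise level.
Bounds for general amplitudes appear in \cite{RG,SC}. The estimators that
approach these limits search over all supports.

\subsection{Lasso-Type Algorithms}
Convex relaxation and iterative thresholding are efficient, especially when
$\bA$ consists of rows of a fast transform. They are often analyzed through the
restricted isometry property~\cite{RV,HR}. For Fourier and Hadamard matrices
this property holds with $\mathcal{O}(k\log(N/k)\log k)$ rows~\cite{BIK}, and the
factor $\log k$ cannot be removed for Hadamard matrices~\cite{BLLMR}. Basis
pursuit recovers a fixed signal from $\mathcal{O}(k\log N)$ rows~\cite{CP}. An
order-optimal result for random supports and fixed $M/N$ was obtained recently
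in \cite{Chen}. None of these results identifies the prefactor $\delta$. For
Gaussian matrices, binary signals, and vanishing noise, simple thresholding is
known to succeed when $\delta>2$~\cite{BEHSWZ}.

\subsection{Message-Passing Algorithms}
When $k$ is proportional to $N$, state evolution gives exact asymptotics for
approximate message-passing (AMP)~\cite{DMM} and for orthogonal or vector
AMP~\cite{MP,RSF,T20}. In that regime the predictions also hold for many
structured matrices~\cite{DSL,WZF}.

Takeuchi carried state evolution over to $\log k/\log N\to\gamma<1$, first for
Gaussian matrices~\cite{T25} and then, with generalized orthogonal AMP (GOAMP),
for orthogonally invariant matrices~\cite{T26}. The main theorem
\cite[Theorem~1]{T26} postulates several concentration and stability properties
of the inner denoiser \cite[Assumption~5]{T26}. It also stops before the
iteration in which the error reaches zero \cite[Assumption~6]{T26}. For the
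linear measurement, the Bayesian recursion tends to zero for all amplitude
distributions with minimum $u_{\min}>0$ exactly when $\delta$ exceeds
\begin{equation}\label{dstar}
\delta_*=2\left\{\E\left[
\frac{u_{\min}^2\Lambda}{\sigma^2+u_{\min}^2\Lambda}\right]\right\}^{-1}
\end{equation}
\cite[Theorem~3]{T26}. Here $\Lambda$ follows the limiting eigenvalue
distribution of $N^{-1}\bA\bA^\T$. The value $\delta_*$ exceeds $2$ however small
the noise is, so a gap to the information-theoretic threshold remains. A sequel
\cite{T26b} indicates that a better inner denoiser will not close it.

Spatial coupling closes gaps of this kind in coding~\cite{KRU} and in compressed
sensing with linear sparsity~\cite{KMSSZ,DJM,T24}. The work closest to our
threshold theorem concerns sparse superposition codes, whose signals have one
non-zero element of known value in each section. Those codes reach capacity with
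power allocation or spatial coupling for Gaussian matrices~\cite{JB,RHV}.
Rotationally invariant matrices are treated in \cite{Xu,Liu,Yan}, and coupled
Hadamard matrices were studied numerically in \cite{BSK}.

\subsection{Contributions}
There are three contributions. The first is a state evolution theorem for
generalized linear measurements (Theorem~\ref{thm_SE}). It concerns GOAMP with an
inner denoiser that vanishes near the origin. An explicit inequality on the width
of this dead zone replaces \cite[Assumption~5]{T26}, and no inner Onsager
correction is needed. The theorem covers the error-free iteration and the whole
range (\ref{limit}), including $\log k/\log N\to1$.

The second is universality. In Theorem~\ref{thm_SE} the right singular vectors
may be randomly signed and sampled rows of any orthogonal matrix with elements of
order $N^{-1/2}$. As a consequence, the threshold (\ref{dstar}) is achieved with
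the discrete cosine transform (DCT) and with Hadamard matrices
(Theorem~\ref{thm_un}).

The third is the optimal threshold (Theorem~\ref{thm_opt}). For every amplitude
distribution and every spectrum, we determine the smallest threshold over all
matrices with that spectrum and all estimators. The proposed algorithm attains it
with spatial coupling. For the signal class of \cite[Theorem~3]{T26}, this
replaces $\delta_*$ by the strictly smaller value
$2/\E[\log(1+u_{\min}^2\Lambda/\sigma^2)]$ (Corollary~\ref{cor}).

The improvement over $\delta_*$ comes from the design of the right singular
vectors. No such improvement is claimed for uncoupled orthogonally invariant
matrices. Theorem~\ref{thm_SE} assumes uniformly bounded eigenvalues. It does not
cover the posterior mean inner denoiser of \cite{T26}, but hard thresholding
obeys the same recursion up to an arbitrarily small margin.

\subsection{Organization}
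Section~\ref{sec2} defines the sensing matrices and the algorithm.
Section~\ref{sec3} states the theorems, Section~\ref{sec4} evaluates the
thresholds, and Section~\ref{sec5} concludes. The theorems are proved in the
appendices.

\subsection{Notation}
Logarithms are natural, scalar functions act element-wise, and $\odot$ is the
element-wise product. The variable $G$ is standard Gaussian, and $C$ is a constant
independent of the dimensions. Convergence in probability is written $\pto$, and
``w.h.p.'' means with probability tending to one. For $\ba\in\R^m$, let
$|\ba|_p=(m^{-1}\sum_i|a_i|^p)^{1/p}$. We write $\ba\approx\ba'$ if
$|\ba-\ba'|_2\pto0$. The norm $\|\bxi\|_{(k)}$ is the Euclidean norm of the $k$
elements of $\bxi$ with the largest magnitudes. It equals the maximum of
$\bxi^\T\bv$ over $k$-sparse unit vectors $\bv$.

\section{Generalized OAMP With Thresholding}\label{sec2}
\subsection{Sensing Matrices}
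Fix $L\ge1$ and let $N=Ln$. Split $\bx$ into blocks $\bx_1,\ldots,\bx_L\in\R^n$.
Each row $m$ has a deterministic label $r_m$ from a fixed finite set. Fix weights
$\Gamma_{r,c}\ge0$ with $L^{-1}\sum_c\Gamma_{r,c}=1$ for all $r$, and let
\begin{equation}\label{matrix}
\bA=\bO\bLam^{1/2}\bPsi,\qquad
\bPsi=[\bs D_1\bPhi_1,\ldots,\bs D_L\bPhi_L],\qquad
\bs D_c=\mathrm{diag}\{\Gamma_{r_m,c}^{1/2}\}_{m=1}^M .
\end{equation}
Here $\bO$ is orthogonal and $\bLam=\mathrm{diag}\{\lambda_m\}$. The blocks
$\bPhi_c\in\R^{M\times n}$ are independent of each other and of $\bO$. They are
all of one of two types.
\begin{itemize}
\item \emph{Type H.} The block is $\sqrt n$ times the first $M$ rows of a
Haar-distributed orthogonal matrix.
\item \emph{Type F.} The $(m,j)$ element is $F_{i_m,j}\epsilon_j$. The matrix
$\bF\in\R^{n\times n}$ is deterministic, with $\bF^\T\bF=n\bs I_n$ and
$|F_{i,j}|\le K$ for a constant $K\ge1$. The indices $i_1,\ldots,i_M$ are drawn
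uniformly without replacement, and the $\epsilon_j$ are independent uniform signs.
\end{itemize}
The DCT has $K=\sqrt2$, and Hadamard matrices have $K=1$. Both types satisfy
$\bPsi\bPsi^\T=N\bs I_M$. The eigenvalues of $N^{-1}\bA\bA^\T$ are therefore
exactly $\lambda_1,\ldots,\lambda_M$. The choice $L=1$, type~H, and Haar $\bO$ is
the orthogonally invariant ensemble of \cite{T26}.

\subsection{Modules}
The algorithm uses outer denoisers $f_t:\R^2\to\R$, inner denoisers
$\eta_{c,t}:\R\to\R$, and a limiter $\chi:\R\to\R$. None of them depends on $N$.
It also uses numbers $\rho_t$ and $\tau_{c,t}$ and matrices
$\bS_t=\mathrm{diag}\{s_t(\lambda_m,r_m)\}$, which are computed in advance from
(\ref{SE1})--(\ref{SE4}).

Start from $\bx^0=\bs0$ and $\bz_{\AB}^{-1}=\bs0$. In iteration $t\ge0$, the outer
part of module~B computes
\begin{equation}\label{alg1}
\bz_{\BA}^t=f_t(\bz_{\AB}^{t-1},\by).
\end{equation}
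Module~A forms a weighted residual and two messages:
\begin{align}
\bu^t&=\bS_t^{-1}\chi\bigl(\bS_t^{-1}\bO^\T(\bz_{\BA}^t-\bA\bx^t)\bigr),
\label{alg2}\\
\bz_{\AB}^t&=\bz_{\BA}^t-\rho_t^{-1}\bO\bu^t,\qquad
\bx_{\AB,c}^t=\bx_c^t+\frac{\tau_{c,t}}{M}\bPhi_c^\T\bs D_c\bLam^{1/2}\bu^t .
\label{alg3}
\end{align}
The inner part of module~B then updates the estimate:
\begin{equation}\label{alg4}
\bx_c^{t+1}=k^{-1/2}\eta_{c,t}\bigl(\sqrt k\,\bx_{\AB,c}^t\bigr).
\end{equation}
For $L=1$ and $\chi(u)=u$, equations (\ref{alg2}) and (\ref{alg3}) are module~A of
\cite{T26} with the variance messages replaced by their limits. The update
(\ref{alg4}) has no Onsager term.

\subsection{Linear Measurement}
For the linear measurement we take $f_t(u,y)=y$, so that $\bz_{\AB}^t$ is not
needed. With $\bO=\bs I_M$ and DCT blocks, one iteration costs
$\mathcal{O}(N\log N)$ operations.

\section{Main Results}\label{sec3}
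\subsection{State Evolution}
\begin{definition}
Let $X$ be a square-integrable random vector. An array \emph{converges
empirically} to $X$ if, in probability, the empirical distribution of its rows
converges weakly to the law of $X$ and the mean squared norm of its rows converges
to $\E[\|X\|_2^2]$. A measurable function is \emph{regular at} $X$ if it grows at
most linearly and is almost surely continuous at $X$.
\end{definition}

\begin{assumption}\label{as_w}
The noise $\bw$ converges empirically to a random variable $W$.
\end{assumption}

\begin{assumption}\label{as_x}
The support $\cS$ of $\bx$ is uniform among the sets of size $k$. Given $\cS$, the
values $\{\sqrt k x_j:j\in\cS\}$ are independent copies of a fixed variable $U$
with $\PP(U=0)=0$ and $\E[U^2]=P<\infty$.
\end{assumption}

No smoothness is required of the distribution of $U$ or $W$.

\begin{assumption}\label{as_l}
The $\lambda_m\ge0$ are deterministic and uniformly bounded. They converge
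empirically to $\Lambda$, with $\E[\Lambda]=1$.
\end{assumption}

\begin{assumption}\label{as_A}
The matrix $\bA$ is given by (\ref{matrix}). The pairs $(\lambda_m,r_m)$ converge
empirically to an independent pair $(\Lambda,R)$, and $\E[\Gamma_{R,c}]>0$ for all
$c$. The matrix $\bO$ is Haar-distributed. For the linear measurement with
$f_t(u,y)=y$, it may instead be any orthogonal matrix.
\end{assumption}

A uniform $R$ is obtained by sorting the eigenvalues and assigning the labels
cyclically.

\begin{assumption}\label{as_chi}
The limiter $\chi$ is odd and Lipschitz-continuous, with $\E[G\chi(G)]=1$. For
type~F it is also bounded.
\end{assumption}

Let $\beta=\E[\chi^2(G)]\ge1$. For type~H one may take $\chi(u)=u$, which gives
$\beta=1$. For either type, $\chi(u)=\max\{-B,\min\{u,B\}\}/\PP(|G|<B)$ is
admissible and gives $\beta\le1/\PP(|G|<B)$. Thus $\beta$ can be made arbitrarily
close to one.

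The state evolution recursion is as follows. Let $Z\sim\mathcal{N}(0,P)$ be
independent of $W$, and put $Z_0=0$ and $v_{c,0}=v^*_{c,0}=P$. Write
$\bar v_{r,t}=L^{-1}\sum_c\Gamma_{r,c}v_{c,t}$, and define $\bar v^*_{r,t}$ from
$v^*_{c,t}$ in the same way. For $t\ge0$, let
\begin{gather}
Q_t=f_t(Z_t,g(Z,W))-Z,\qquad\sigma_t^2=\E[Q_t^2],\qquad
s_t(\lambda,r)=(\sigma_t^2+\lambda\bar v_{r,t})^{1/2},\label{SE1}\\
S_t=s_t(\Lambda,R),\qquad\rho_t=\E[S_t^{-2}],\qquad
\tau_{c,t}^{-1}=\E[\Lambda\Gamma_{R,c}S_t^{-2}],\label{SE2}\\
v_{c,t+1}=\E[\{U-\eta_{c,t}(U)\}^2],\qquad
v^*_{c,t+1}=\E[U\{U-\eta_{c,t}(U)\}].\label{SE3}
\end{gather}
Finally, $Z_{t+1}=Z+H_t$, where $(Z,H_t)$ is a zero-mean Gaussian pair independent
of $W$, with
\begin{equation}\label{SE4}
\E[H_t^2]=\beta\rho_t^{-1}-\sigma_t^2,\qquad
\E[ZH_t]=-\rho_t^{-1}\E[\Lambda\bar v^*_{R,t}S_t^{-2}].
\end{equation}

\begin{assumption}\label{as_den}
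The following conditions hold for all $c$ and all $t\le T$, with $T$ fixed.
\begin{itemize}
\item The function $(u,z,w)\mapsto f_t(u,g(z,w))$ is regular at $(Z_t,Z,W)$.
Moreover, $\E[ZQ_t]=\E[Z_tQ_t]=0$ and $\sigma_t>0$.
\item The function $\eta_{c,t}$ is regular at $U$ and vanishes on
$[-\theta_{c,t},\theta_{c,t}]$, where
\begin{equation}\label{dead}
\theta_{c,t}>(2\beta\tau_{c,t}/\delta)^{1/2}.
\end{equation}
\end{itemize}
\end{assumption}

The two orthogonality conditions express the outer Onsager correction. Suppose
that the $L^2$ projection of a raw estimate $f(Z_t,g(Z,W))$ onto the span of $Z$
and $Z_t$ is $aZ+bZ_t$ with $a\ne0$. Then $f_t(u,y)=\{f(u,y)-bu\}/a$ satisfies
them. This description uses no derivatives. It therefore remains valid for
discontinuous measurements, where pointwise derivatives miss a boundary
term~\cite{RTA}.

\begin{theorem}\label{thm_SE}
Under Assumptions~\ref{as_w}--\ref{as_den}, for both types of blocks and all
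$t\le T$,
\begin{equation}\label{SE_claim}
\bigl\|\bx_c^{t+1}-k^{-1/2}\eta_{c,t}(\sqrt k\,\bx_c)\bigr\|_2\pto0
\quad\text{for all $c$},\qquad
\|\bx^{t+1}-\bx\|_2^2\pto\frac1L\sum_{c=1}^Lv_{c,t+1}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_SE}.
\end{IEEEproof}

The first statement says that each iterate is asymptotically a function of the
signal alone. Its dependence on $\bA$ is too weak to require an inner Onsager
correction. Any of the $v_{c,t}$ may be zero.

\subsection{Hard Thresholding}
For a given dead zone, $v_{c,t+1}$ is minimized by hard thresholding,
$\eta_{c,t}(u)=u1(|u|>\theta_{c,t})$. This function is regular at $U$ unless
$\theta_{c,t}$ is an atom of $|U|$. Define
\begin{equation}
\pi(a)=\PP(U^2\le a),\qquad\phi(a)=\E[U^21(U^2\le a)].
\end{equation}
Then $v_{c,t+1}=v^*_{c,t+1}=\phi(\theta_{c,t}^2)$.

Take $L=1$, $\beta=1$, and the posterior mean as the raw outer denoiser. Equations
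(\ref{SE1})--(\ref{SE4}) then become the recursion for Bayesian GOAMP in
\cite[Theorem~2]{T26}. The only difference is that the cutoff
$2\tau_{1,t}/\delta$ is replaced by $\theta_{1,t}^2$, which may be arbitrarily
close to it.

\subsection{Linear Measurement}
For the linear measurement we have $Q_t=W$ and $\sigma_t=\sigma$, and the first
item of Assumption~\ref{as_den} holds. Let $u_{\min}$ be the essential infimum of
$|U|$, and let
\begin{equation}
J(v)=\E\left[\frac{\Lambda}{\sigma^2+v\Lambda}\right],\qquad
I(v)=\frac12\E\left[\log\left(1+\frac{v\Lambda}{\sigma^2}\right)\right]
=\frac12\int_0^vJ(s)\,ds .
\end{equation}
The function $J$ is positive and decreasing, with $J(0)=\sigma^{-2}$. Define
\begin{equation}\label{thresholds}
\dun=\sup_{a:\pi(a)>0}\frac{2}{aJ(\phi(a))},\qquad
\dopt=\sup_{a:\pi(a)>0}\frac{\pi(a)}{I(\phi(a))}.
\end{equation}
We begin with uncoupled matrices.

\begin{theorem}\label{thm_un}
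Consider the linear measurement under Assumptions~\ref{as_x}--\ref{as_A}, with
$L=1$ and a block of either type. If $\delta>\dun$, there are a limiter, hard
thresholds, and a finite $T$ such that $\|\bx^{T+1}-\bx\|_2\pto0$. If
$\delta<\dun$, no choice satisfying Assumptions~\ref{as_chi} and \ref{as_den} is
error-free.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_un}.
\end{IEEEproof}

Since $\phi(a)\le a$ and $aJ(a)$ is increasing, we have
$\dun\le2/\{u_{\min}^2J(u_{\min}^2)\}=\delta_*$, with equality for constant $|U|$.
Hence subsampled DCT and Hadamard matrices achieve (\ref{dstar}). The next theorem
gives the best threshold that any matrix can achieve.

\begin{theorem}\label{thm_opt}
Consider the linear measurement under Assumptions~\ref{as_x} and \ref{as_l}.
\begin{enumerate}
\item If $\delta>\dopt$, there are $L$, labels and weights, a limiter, hard
thresholds, and a finite $T$ such that $\|\bx^{T+1}-\bx\|_2\pto0$. This holds for
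both types of blocks and every $\bO$.
\item Let $\delta<\dopt$. Let $\bA$ be any deterministic or random matrix such
that $N^{-1}\bA\bA^\T$ has the eigenvalues $\lambda_1,\ldots,\lambda_M$. Then no
estimator $\hat{\bx}(\by,\bA)$ is error-free.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_opt}.
\end{IEEEproof}

If $L$ does not divide $N$, apply the first part to $N'=L\lfloor N/L\rfloor$
columns with eigenvalues $\lambda_mN/N'$, and set the other columns to zero. Those
columns miss $\cS$ w.h.p.

\begin{corollary}\label{cor}
Among all distributions of $U$ with a given $u_{\min}>0$, the largest value of
$\dopt$ is
\begin{equation}
\delta_{**}=2\left\{\E\left[\log\left(
1+\frac{u_{\min}^2\Lambda}{\sigma^2}\right)\right]\right\}^{-1},
\end{equation}
and $\delta_{**}<\delta_*$.
\end{corollary}
\begin{IEEEproof}
The function $I$ is increasing and concave, with $I(0)=0$. Since
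$\phi(a)\ge\pi(a)u_{\min}^2$, we obtain $I(\phi(a))\ge\pi(a)I(u_{\min}^2)$.
Equality holds when $|U|=u_{\min}$. The last claim follows from
$\log(1+s)>s/(1+s)$ for $s>0$.
\end{IEEEproof}

By Jensen's inequality, the best spectrum is $\Lambda=1$. For $U=\sqrt P$ it gives
$2/\log(1+P/\sigma^2)$, the information-theoretic threshold of \cite{RXZ}. The gap
noted in \cite[Section~V]{T26} is thus closed in $\mathcal{O}(N\log N)$ time.

\begin{remark}
A random permutation of the columns makes any fixed support uniform. With
$U=\sqrt P$ and $\Lambda=1$, Theorem~\ref{thm_opt} therefore applies to sparse
superposition codes of rate $1/\delta$. Codes built from coupled DCT or Hadamard
blocks have a vanishing fraction of section errors at every rate below capacity.
\end{remark}

\section{Numerical Results}\label{sec4}
Table~\ref{tab} evaluates the closed-form thresholds for $\Lambda=1$. The ratio
$\delta_*/\delta_{**}$ grows like $\log(u_{\min}^2/\sigma^2)$. These are
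asymptotic values, and no finite-size simulations are reported.

\begin{table}[h]
\caption{Reconstruction thresholds for $\Lambda=1$}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$u_{\min}^2/\sigma^2$ & 0 dB & 10 dB & 20 dB & 40 dB\\\hline
$\delta_*$ in \cite{T26} & 4.000 & 2.200 & 2.020 & 2.000\\
$\delta_{**}$ in Corollary~\ref{cor} & 2.885 & 0.834 & 0.433 & 0.217\\\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec5}
For sublinear sparsity, a dead zone in the inner denoiser makes the iterates of
GOAMP asymptotically independent of the sensing matrix. This yields one state
evolution recursion for Haar-distributed and structured singular vectors. With
spatial coupling, the algorithm attains the optimal threshold for the linear
measurement, for every spectrum and amplitude distribution. This paper does not
decide whether an efficient algorithm can go below $\dun$ without coupling, nor
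does it determine optimal thresholds for nonlinear measurements.

\appendices

\section{Proof of Theorem~\ref{thm_SE}}\label{app_SE}
\subsection{Overview}
Define the ideal iterates and their errors by
\begin{equation}
\bar{\bx}^0=\bs0,\qquad
\bar{\bx}_c^{t+1}=k^{-1/2}\eta_{c,t}(\sqrt k\,\bx_c),\qquad
\be^t=\bx-\bar{\bx}^t .
\end{equation}
They are independent of $\bA$. We first analyze a single step taken from an ideal
iterate, and show that a small sparse perturbation of it does not matter. We next
construct a Gaussian model for the outer messages. An induction then compares the
algorithm with these objects. The probability space is enlarged by independent
randomness when needed.

We use three standard properties of an array that converges empirically to $X$.
They follow from the continuous mapping theorem, uniform integrability, and the
law of large numbers.
\begin{itemize}
\item[(E1)] If $\varphi$ is regular at $X$, appending the column obtained by
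applying $\varphi$ to each row gives the limit $(X,\varphi(X))$. Normalized inner
products of columns converge to the corresponding expectations.
\item[(E2)] Replacing columns by $\approx$-equivalent ones preserves the limit.
The column appended in (E1) then changes only within $\approx$.
\item[(E3)] Appending an independent standard Gaussian column gives the limit
$(X,G)$, with $G$ independent of $X$.
\end{itemize}

\subsection{Technical Results}
In this subsection $\bPhi=\bPhi_c$ is one block and $\cS_c$ is the support of
$\bx_c$. The four lemmas are proved in Appendix~\ref{app_tech}. Let $(p,p')=(2,2)$
for type~H and $(p,p')=(4/3,4)$ for type~F.

\begin{lemma}\label{lem_RIP}
There is a constant $C$ such that, w.h.p., all $2k$-sparse $\bv\in\R^n$ and all
$\ba\in\R^M$ satisfy
\begin{equation}
|\bPhi\bv|_p\le C\|\bv\|_2,\qquad\|M^{-1}\bPhi^\T\ba\|_{(k)}\le C|\ba|_{p'} .
\end{equation}
For type~F the same holds when the rows are drawn with replacement.
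\end{lemma}

Taking $p<2$ avoids the extra logarithm in the restricted isometry property. The
limiter compensates for the weaker norm. Indeed, a bounded Lipschitz function
satisfies $|\chi(a)-\chi(a')|^4\le C|a-a'|^{4/3}$. For both types, therefore,
\begin{equation}\label{stable}
|\ba-\ba'|_p\pto0\quad\Longrightarrow\quad|\chi(\ba)-\chi(\ba')|_{p'}\pto0 .
\end{equation}

Call $\be\in\R^n$ \emph{signal-generated with power $v$} if
$\be=k^{-1/2}\varphi(\sqrt k\,\bx_c)$ for a fixed measurable $\varphi$ with
$|\varphi(u)|\le C|u|$ and $v=\E[\varphi^2(U)]/L$. Every linear combination of
$\be_c^0,\ldots,\be_c^T$ is of this form. The law of large numbers and dominated
convergence give
\begin{equation}\label{flat}
\E[\|\be\|_2^2]=v,\qquad\|\be\|_2^2\pto v,\qquad
\sum_je_j^21(|e_j|>k^{-1/3})\pto0 .
\end{equation}
In Lemmas~\ref{lem_chaos}--\ref{lem_step}, $\be$ is signal-generated with power
$v\ge0$.

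\begin{lemma}\label{lem_chaos}
For type~F, let $\bze=\bF(\bep\odot\be)$. Let $q$ be Lipschitz-continuous, and put
$\bar q=\E[q(\sqrt vG)]$.
\begin{itemize}
\item[(a)] $n^{-1}\sum_iq(\zeta_i)\pto\bar q$.
\item[(b)] For each $\kappa>0$, w.h.p.\ all but at most $k$ indices $j$ satisfy
$|n^{-1}\sum_iF_{i,j}^2q(\zeta_i)-\bar q|\le\kappa$.
\item[(c)] If $\bar q=\E[Gq(\sqrt vG)]=0$, then
$\|n^{-1}\bF^\T q(\bze)\|_{(k)}\pto0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem_couple}
From $(\bx,\bPhi)$ and independent randomness one can construct
$\bom\sim\mathcal{N}(\bs0,\bs I_M)$, independent of $\bx$, such that
$\bPhi\be\approx\sqrt v\,\bom$.
\end{lemma}

\begin{lemma}\label{lem_step}
Let $\alpha_m\ge0$ be deterministic and uniformly bounded, with
$\alpha_m^2v\le1$. Suppose that they converge empirically to $\alpha$, and that
$\tau=1/\E[\alpha^2]$ is finite. For $\bom\sim\mathcal{N}(\bs0,\bs I_M)$
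independent of $(\bx,\bPhi)$, let
\begin{equation}\label{a_def}
a_m=\tau\alpha_m\chi\bigl(\alpha_m[\bPhi\be]_m
+\sqrt{1-\alpha_m^2v}\,\omega_m\bigr).
\end{equation}
Then, for every $\theta>(2\beta\tau/\delta)^{1/2}$, the vector
$\bxi=M^{-1}\bPhi^\T\ba-\be$ satisfies
\begin{equation}\label{good}
\|\bxi_{\cS_c}\|_2\pto0,\qquad
\bigl\|(|\bxi|-\theta/\sqrt k)_+\bigr\|_{(k)}\pto0 .
\end{equation}
\end{lemma}

Property (\ref{good}) is preserved when a vector with $\|\cdot\|_{(k)}\pto0$ is
added to $\bxi$.

\subsection{Error Model}
Apply Lemma~\ref{lem_couple} in each block to an arbitrary linear combination of
$\be_c^0,\ldots,\be_c^T$. The resulting Gaussian vectors are independent, because
the blocks are independent given $\bx$. By (E2), (E3), and the Cram\'er--Wold
device, the rows $(\lambda_m,r_m,[\bPsi\be^0]_m,\ldots,[\bPsi\be^T]_m)$ converge
empirically to a vector $(\Lambda,R,E_0,\ldots,E_T)$. Given $(\Lambda,R)$, the
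$E_t$ are zero-mean and jointly Gaussian. The conditional variance of $E_t$ is
$\bar v_{R,t}$, and its conditional covariance with $E_0$ is $\bar v^*_{R,t}$.

Put $X_{-1}=\sqrt\Lambda E_0$ and $H_{-1}=Z$. Define zero-mean Gaussian families
$\{B_t\}_{t\ge0}$ and $\{H_t\}_{t\ge-1}$ recursively by
\begin{equation}\label{X_def}
\E[B_sB_t]=\E[Q_sQ_t],\quad
G_t=\frac{B_t+\sqrt\Lambda E_t}{S_t},\quad
X_t=B_t-\frac{\chi(G_t)}{\rho_tS_t},\quad
\E[H_sH_t]=\E[X_sX_t].
\end{equation}
The first family is independent of $(\Lambda,R,\{E_t\})$, and the second is
independent of $W$.

Given $(\Lambda,R)$, the variable $G_t$ is standard Gaussian. Gaussian regression
and $\E[G\chi(G)]=1$ give
\begin{equation}
\E[B_s\chi(G_t)\mid\Lambda,R]=\frac{\E[B_sB_t]}{S_t},\qquad
\E[E_0\chi(G_t)\mid\Lambda,R]=\frac{\sqrt\Lambda\,\bar v^*_{R,t}}{S_t}.
\end{equation}
Hence $\E[X_t^2]$ and $\E[X_{-1}X_t]$ agree with (\ref{SE4}), and
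$\E[X_{-1}^2]=P$. We also have
\begin{equation}\label{orth}
\E[B_sX_t]=0,\qquad\E[H_sQ_t]=0\qquad\text{for all $s$ and $t$.}
\end{equation}
The first identity follows from the preceding display and $\rho_t=\E[S_t^{-2}]$,
or from independence when $t=-1$. For the second, write $H_s$ as a linear
combination of $Z$ and $Z_t$ plus a zero-mean variable independent of
$(Z,Z_t,W)$, and use Assumption~\ref{as_den}.

\begin{lemma}\label{lem_outer}
Let $\bO$ be Haar-distributed. There are arrays $\{\tb_t\}_{t=0}^T$ and
$\{\tth_t\}_{t=-1}^T$, whose rows are independent copies of $\{B_t\}$ and
$\{H_t\}$, with the following properties. The arrays are independent of each other
and of $(\bx,\{\bPhi_c\},\bw)$. Let $\tm_t$ and $\tq_t$ be obtained by
substituting the rows of $(\lambda_m,r_m,\bPsi\be^t,\tb_t)$ and
$(\tth_{-1},\tth_{t-1},\bw)$ into the formulas for $X_t$ and $Q_t$, and let
$\tm_{-1}=\bLam^{1/2}\bPsi\bx$. Then
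\begin{equation}
\bO\tm_t\approx\tth_t,\qquad\bO^\T\tq_t\approx\tb_t .
\end{equation}
\end{lemma}
\begin{IEEEproof}
We use Bolthausen's conditioning technique~\cite{Bol} in the form of
\cite{RSF,T20}. Suppose that, given a $\sigma$-field $\mathcal F$, the matrix
$\bO$ is uniform subject to $\bO\bs X=\bs Y$, and that $\bs X$, $\bs Y$, and $\ba$
are $\mathcal F$-measurable. Let $\bs P_{\bs X}^\perp$ be the projection onto the
orthogonal complement of the columns of $\bs X$. Then
$\bO\bs P_{\bs X}^\perp\ba$ is uniform on a sphere in the range of
$\bs P_{\bs Y}^\perp$. It can be written as
\begin{equation}\label{cond}
\bO\bs P_{\bs X}^\perp\ba
=\frac{\|\bs P_{\bs X}^\perp\ba\|_2}{\|\bs P_{\bs Y}^\perp\bom\|_2}
\bs P_{\bs Y}^\perp\bom
\end{equation}
with $\bom\sim\mathcal{N}(\bs0,\bs I_M)$ independent of $\mathcal F$. Given
$\mathcal F$ and $\bom$, the matrix $\bO$ is uniform subject to the old
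constraints and the value of $\bO\ba$.

Start with $\mathcal F=\sigma(\bx,\{\bPhi_c\},\bw)$ and no constraint. Process the
vectors in the order $\tm_{-1},\tq_0,\tm_0,\tq_1,\ldots$. Each is measurable when
its turn comes. By (E1) and (E3), the normalized inner products within
$\{\tm_s,\tb_s\}$ and within $\{\tq_s,\tth_s\}$ converge to those of the scalar
variables.

To process $\tm_t$, write $X_t=\sum_{s<t}\gamma_sX_s+X^\perp$, where $X^\perp$ is
orthogonal in $L^2$ to the earlier $X_s$ and has norm $\varsigma$. Let
$\ba=\tm_t-\sum_{s<t}\gamma_s\tm_s$. If $\varsigma=0$, then $\ba\approx\bs0$. We
set $\tth_t=\sum_{s<t}\gamma_s\tth_s$ and add no constraint.

If $\varsigma>0$, we add the constraint given by $(\ba,\bO\ba)$. Every earlier
column of $\bs X$ is $\approx$ a linear combination of earlier $\tm_s$ or of
$\tb_s$. By (\ref{orth}), $M^{-1}\bs X^\T\ba\pto\bs0$. The same was true of each
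column when it was added, so $M^{-1}\bs X^\T\bs X$ has a nonsingular diagonal
limit. Thus $\bs P_{\bs X}^\perp\ba\approx\ba$. Since $\bs Y$ has a bounded number
of columns, (\ref{cond}) yields $\bO\ba\approx\varsigma\bom$. We set
$\tth_t=\sum_{s<t}\gamma_s\tth_s+\varsigma\bom$ and add $\bom$ to $\mathcal F$.

In both cases $\bO\tm_t\approx\tth_t$, and the covariance is that in
(\ref{X_def}). The vector $\tq_t$ is processed in the same way, with $\bO^\T$ in
place of $\bO$ and with the second identity in (\ref{orth}).
\end{IEEEproof}

\subsection{Proof by Induction}
We prove the following two statements by induction on $t$. Both are trivial for
$t=0$.
\begin{itemize}
\item[(i)] For all $c$, $\|\bx_c^t-\bar{\bx}_c^t\|_2\pto0$, and
$\bx_c^t-\bar{\bx}_c^t$ is $2k$-sparse w.h.p.
\item[(ii)] If $t\ge1$, then $\bz_{\AB}^{t-1}\approx\tth_{-1}+\tth_{t-1}$.
\end{itemize}

\subsubsection{Outer Messages}
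We have $\bz=\bO\tm_{-1}\approx\tth_{-1}$. Statement (ii) and (E2) give
$\bz_{\BA}^t-\bz\approx\tq_t$. By Lemma~\ref{lem_outer},
\begin{equation}\label{b_approx}
\bO^\T(\bz_{\BA}^t-\bz)\approx\tb_t .
\end{equation}
For the linear measurement with arbitrary $\bO$, we drop (ii) and put
$\tb_t=\bO^\T\bw$, so that (\ref{b_approx}) is an identity. In both cases
$\tb_t\sim\mathcal{N}(\bs0,\sigma_t^2\bs I_M)$ is independent of
$(\bx,\{\bPhi_c\})$.

The residual in (\ref{alg2}) is
\begin{equation}
\bO^\T(\bz_{\BA}^t-\bA\bx^t)=\bO^\T(\bz_{\BA}^t-\bz)+\bLam^{1/2}\bPsi\be^t
-\bLam^{1/2}\bPsi(\bx^t-\bar{\bx}^t).
\end{equation}
The last term vanishes in $|\cdot|_p$ by (i) and Lemma~\ref{lem_RIP}. Since
$s_t\ge\sigma_t>0$ and $p\le2$, (\ref{stable}) gives
\begin{equation}\label{u_approx}
\bigl|\bu^t-\bS_t^{-1}\chi\bigl(\bS_t^{-1}(\tb_t+\bLam^{1/2}\bPsi\be^t)\bigr)
\bigr|_{p'}\pto0 .
\end{equation}
As $p'\ge2$, it follows that
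$\bz_{\AB}^t\approx\bz+\bO\tm_t\approx\tth_{-1}+\tth_t$. This is (ii) for $t+1$.

\subsubsection{Inner Message of Module A}
Fix $c$. For each $c'\ne c$, use Lemma~\ref{lem_couple} to replace
$\bPhi_{c'}\be_{c'}^t$ in (\ref{u_approx}) by $(v_{c',t}/L)^{1/2}\bom_{c'}$. By
(\ref{stable}), the convergence (\ref{u_approx}) is preserved. The vectors $\tb_t$
and $\{\bom_{c'}\}_{c'\ne c}$ are independent of each other and of
$(\bx,\bPhi_c)$. Put
\begin{equation}
v=\frac{v_{c,t}}L,\qquad
\alpha_m=\frac{(\lambda_m\Gamma_{r_m,c})^{1/2}}{s_t(\lambda_m,r_m)} .
\end{equation}
In row $m$, the Gaussian terms in the argument of $\chi$ have total variance
$1-\alpha_m^2v$. Moreover, $\E[\alpha^2]=\tau_{c,t}^{-1}$. Therefore
$|\tau_{c,t}\bs D_c\bLam^{1/2}\bu^t-\ba|_{p'}\pto0$ for a vector $\ba$ of the form
(\ref{a_def}) with $\be=\be_c^t$. From (\ref{alg3}),
\begin{equation}
\bxi:=\bx_{\AB,c}^t-\bx_c=\Bigl(\frac{\bPhi_c^\T\ba}{M}-\be_c^t\Bigr)
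+(\bx_c^t-\bar{\bx}_c^t)
+\frac{\bPhi_c^\T(\tau_{c,t}\bs D_c\bLam^{1/2}\bu^t-\ba)}{M}.
\end{equation}
The last two terms vanish in $\|\cdot\|_{(k)}$ by (i) and Lemma~\ref{lem_RIP}. By
Lemma~\ref{lem_step} and (\ref{dead}), $\bxi$ satisfies (\ref{good}) for some
$\theta<\theta_{c,t}$.

\subsubsection{Inner Message of Module B}
Outside $\cS_c$, the vector $\bx_c^{t+1}$ is supported on
$\mathcal E=\{j\notin\cS_c:|\xi_j|>\theta_{c,t}/\sqrt k\}$. For $j\in\mathcal E$,
\begin{equation}
|\xi_j|-\frac{\theta}{\sqrt k}\ge\Bigl(1-\frac{\theta}{\theta_{c,t}}\Bigr)|\xi_j|
\ge\frac{\theta_{c,t}-\theta}{\sqrt k}.
\end{equation}
The second part of (\ref{good}) thus gives $|\mathcal E|<k$ w.h.p., and then
$\|\bxi_{\mathcal E}\|_2\pto0$. Since $|\eta_{c,t}(u)|\le C|u|$, the part of
$\bx_c^{t+1}$ outside $\cS_c$ has vanishing norm.

On $\cS_c$, the vector $\sqrt k\,\bx_c$ converges empirically to $U$. The first
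part of (\ref{good}) gives $\sqrt k\,\bx_{\AB,c}^t\approx\sqrt k\,\bx_c$ there. By
(E2), the part of $\bx_c^{t+1}-\bar{\bx}_c^{t+1}$ on $\cS_c$ also has vanishing
norm. This proves (i) for $t+1$, which is the first claim in (\ref{SE_claim}). The
second follows from $\|\be_c^{t+1}\|_2^2\pto v_{c,t+1}/L$.

\section{Proof of Theorem~\ref{thm_un}}\label{app_un}
We omit the block index, so that $\tau_t=1/J(v_t)$.

Let $\delta>\dun$. Choose the limiter and $\delta'$ with
$\dun<\delta'<\delta/\beta$. Define $V_0=P$, $a_t=2/\{\delta'J(V_t)\}$, and
$V_{t+1}=\phi(a_t)$. If $v_t\le V_t$, then $2\beta\tau_t/\delta<a_t$. Choose
$\theta_t^2$ strictly between these two numbers and not an atom of $U^2$. Then
Assumption~\ref{as_den} holds and $v_{t+1}\le V_{t+1}$.

As long as $\pi(a_t)>0$, the definition of $\dun$ gives
$a_{t+1}\le(\dun/\delta')a_t$. On the other hand, $a_t\ge2\sigma^2/\delta'$ for
all $t$. Hence $\pi(a_T)=0$ for some finite $T$. Then $v_{T+1}=0$, and
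Theorem~\ref{thm_SE} applies.

Let $\delta<\dun$. There is an $a$ with $\pi(a)>0$ and
$2/\{\delta J(\phi(a))\}>a$. If $v_t\ge\phi(a)$, then (\ref{dead}) forces
$\theta_t^2>a$, so that $v_{t+1}\ge\phi(a)$. Since $v_0=P$, we obtain
$v_t\ge\phi(a)>0$ for all $t$. Theorem~\ref{thm_SE} completes the proof.

\section{Proof of Theorem~\ref{thm_opt}}\label{app_opt}
\subsection{Direct Part}
The argument is a discrete form of the potential method for threshold
saturation~\cite{DJM,YJNP}. It needs no continuity of $\phi$ beyond
right-continuity.

Fix $\delta'\in(\dopt,\delta)$. Choose a coupling width $d$, and then $L\ge d$ and
the limiter, so that
\begin{equation}\label{choice}
\frac{J(0)}{dJ(P)}<1-\frac{\dopt}{\delta'},\qquad
\beta\,\frac{L+d-1}{L}<\frac{\delta}{\delta'} .
\end{equation}
Let $R$ be uniform on $\{1,\ldots,L+d-1\}$, and put
$\Gamma_{r,c}=(L/d_r)1(0\le r-c<d)$. Here $d_r\in\{1,\ldots,d\}$ is the number of
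$c\in\{1,\ldots,L\}$ with $0\le r-c<d$.

\subsubsection{Comparison With a One-Sided Chain}
For $c,r\in\mathbb Z$, define $V_c^0=P1(c\ge1)$ and
\begin{equation}\label{chain}
\bar V_r^t=\frac1d\sum_{c=r-d+1}^{r}V_c^t,\quad
J_c^t=\frac1d\sum_{r=c}^{c+d-1}J(\bar V_r^t),\quad
a_c^t=\frac{2}{\delta'J_c^t},\quad
V_c^{t+1}=\phi(a_c^t)1(c\ge1).
\end{equation}
Suppose that $v_{c,t}\le V_c^t$ for $1\le c\le L$. Then
$\bar v_{r,t}\le(d/d_r)\bar V_r^t$. Since $bJ(bv)\ge J(v)$ for $b\ge1$,
\begin{equation}
\frac1{\tau_{c,t}}=\frac{L}{L+d-1}\cdot\frac1d\sum_{r=c}^{c+d-1}
\frac d{d_r}J(\bar v_{r,t})\ge\frac{L}{L+d-1}J_c^t .
\end{equation}
By (\ref{choice}), $2\beta\tau_{c,t}/\delta<a_c^t$. Choose $\theta_{c,t}^2$
strictly between these two numbers and not an atom of $U^2$. Then
Assumption~\ref{as_den} holds and $v_{c,t+1}\le V_c^{t+1}$. By
Theorem~\ref{thm_SE}, it suffices to find $T$ with $V_c^{T+1}=0$ for all $c\le L$.

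\subsubsection{The Limiting Profile}
The map in (\ref{chain}) is monotone and $V^1\le V^0$. Hence $V_c^t$ and $a_c^t$
are non-increasing in $t$. By induction they are non-decreasing in $c$. Denote the
limits as $t\to\infty$ by dropping the superscript. Right-continuity of $\phi$
gives $V_c=\phi(a_c)1(c\ge1)$. Let $\pi_c=\pi(a_c)1(c\ge1)$ and
$V_\infty=\lim_{c\to\infty}V_c\le P$.

The definitions of $\phi$ and $\pi$ give
$V_c-V_{c-1}\le a_c(\pi_c-\pi_{c-1})$ for all $c\ge1$. The definition of $\dopt$
gives $\pi_c\le\dopt I(V_\infty)$. Therefore
\begin{equation}\label{upper}
\sum_{c\ge1}J_c(V_c-V_{c-1})\le\frac2{\delta'}\lim_{c\to\infty}\pi_c
\le\frac{2\dopt}{\delta'}I(V_\infty).
\end{equation}
All terms are non-negative. Exchanging the sums shows that the left-hand side
equals $\sum_{r\ge1}J(\bar V_r)(\bar V_r-\bar V_{r-1})$. This is a Riemann sum for
the decreasing function $J$ on $[0,V_\infty]$, with mesh at most $V_\infty/d$.
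Using $2I(V_\infty)\ge J(P)V_\infty$, we obtain
\begin{equation}\label{lower}
\sum_{c\ge1}J_c(V_c-V_{c-1})\ge2I(V_\infty)-\frac{J(0)V_\infty}{d}
\ge2I(V_\infty)\left\{1-\frac{J(0)}{dJ(P)}\right\}.
\end{equation}
Together, (\ref{choice}), (\ref{upper}), and (\ref{lower}) force $V_\infty=0$.

\subsubsection{Termination}
We now know that $a_L^t\to2\sigma^2/\delta'$. If $\pi(a)>0$, then
$I(\phi(a))\le\phi(a)/(2\sigma^2)\le a\pi(a)/(2\sigma^2)$, and so
$a\ge2\sigma^2/\dopt$. Since $\delta'>\dopt$, we have $\pi(a_L^T)=0$ for some
finite $T$. Thus $V_c^{T+1}=0$ for all $c\le L$.

\subsection{Converse Part}
We reveal the large elements to the estimator, in the spirit of \cite{RG,SC}.
Suppose that $\hat{\bx}$ is error-free. Fix $a$ with $\pi=\pi(a)>0$, and write
$\phi=\phi(a)$. Split $\bx=\bx'+\bx''$, where $\bx'$ contains the non-zero elements
with $kx_j^2\le a$. Let $\cS'$ be the support of $\bx'$ and $l=|\cS'|$, so that
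$\E[l]=\pi k$. The vector $\bx''$ determines $l$. Given $\bx''$, the set $\cS'$ is
a uniform $l$-subset of the remaining $N-k+l$ positions.

\subsubsection{Upper Bound on the Mutual Information}
Given $\bx''$, the elements of $\bx'$ at those positions are exchangeable. For
$i\ne j$ they satisfy $0\le\E[x_i'x_j'|\bx'']\le(\E[x_i'|\bx''])^2$. The largest
eigenvalue of their covariance matrix is therefore
$\E[(x_i')^2-x_i'x_j'|\bx'']$, which is at most $l\phi/\{\pi k(N-k)\}$. Write
$\mathsf I$ and $\mathsf H$ for mutual information and entropy. The Gaussian
maximum-entropy bound and Jensen's inequality give
\begin{equation}\label{MI_up}
\mathsf I(\cS';\by\mid\bx'',\bA)\le\mathsf I(\bx';\by\mid\bx'',\bA)
\le\frac12\sum_{m=1}^M\log\left(1+\frac{N}{N-k}\frac{\lambda_m\phi}{\sigma^2}
\right)=M\{I(\phi)+o(1)\}.
\end{equation}

\subsubsection{Lower Bound on the Mutual Information}
We have
\begin{equation}
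\mathsf H(\cS'\mid\bx'',\bA)=\E\left[\log\binom{N-k+l}{l}\right]
\ge\pi k\log\frac{N-k}{k}.
\end{equation}
Let $\hat\cS$ consist of the indices of the $k$ largest $|\hat x_j|$. Pair each
$j\in\cS\setminus\hat\cS$ with a distinct $j'\in\hat\cS\setminus\cS$. Then
$|x_j|\le|x_j-\hat x_j|+|\hat x_{j'}|$, and hence
$\|\bx_{\cS\setminus\hat\cS}\|_2^2\le2\|\hat{\bx}-\bx\|_2^2\pto0$. Since
$\PP(U=0)=0$, the number $D=|\cS'\setminus\hat\cS|\le k$ satisfies $\E[D]=o(k)$.

Given $\hat\cS$, describe $\cS'$ by $\cS'\cap\hat\cS$, the number $D$, and
$\cS'\setminus\hat\cS$. Concavity of $x\log(eN/x)$ yields
\begin{equation}
\mathsf H(\cS'\mid\by,\bx'',\bA)\le k\log2+\log(k+1)
+\E[D]\log\frac{eN}{\E[D]}=o(k\log(N/k)).
\end{equation}
Comparison with (\ref{MI_up}) gives $\pi(a)\le\delta I(\phi(a))$. Since $a$ was
arbitrary, $\delta\ge\dopt$.

\section{Proofs of Technical Results}\label{app_tech}
\subsection{Proof of Lemma~\ref{lem_RIP}}
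It suffices to bound $|\bPhi\bv|_p$ over $k$-sparse unit vectors. The first claim
then follows by splitting $\bv$ in two, and the second by H\"older's inequality.

For type~H, a fixed unit vector satisfies
$\PP(|\bPhi\bv|_2^2\ge b)\le\exp\{M(1-b+\log b)/2\}$ for $b>1$
\cite[Lemma~2.2]{DG}. Take a $1/2$-net of the unit sphere on each support. There
are at most $\binom nk5^k=e^{\mathcal{O}(M)}$ points in total. A union bound with
large $b$ proves the claim.

For type~F the signs play no role. We use Maurey's sampling method~\cite{RV}, and
allow a few exceptional rows as in \cite{HR}. Fix a level
$u\in\{1,2,4,\ldots\}$ with $u\le K\sqrt k$, and let $s=\lceil ku^{-3/2}\rceil$.
For large $k$ we have $s\le2ku^{-3/2}$.

Since $\|\bv\|_1\le\sqrt k$, the vector $\bv$ is the mean of a random vector that
is either zero or $\pm\sqrt k$ times a coordinate vector. Let $\tilde{\bv}$ be the
average of $s$ independent copies. Call a row $i$ \emph{bad} if
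$|[\bF(\tilde{\bv}-\bv)]_i|>u/4$. By Hoeffding's inequality, each row is bad with
probability at most $2\exp\{-\sqrt u/(32K^2)\}\le C_1u^{-3/2}$. Hence, for every
$\bv$ and every sample $i_1,\ldots,i_M$, some realization $\tilde{\bv}$ has a
fraction of at most $2C_1u^{-3/2}$ of bad rows, both in $\{1,\ldots,n\}$ and in the
sample.

For this realization let $\mathcal R=\{i:|[\bF\tilde{\bv}]_i|>u/2\}$. Since
$|\bF\bv|_2=1$,
\begin{equation}\label{density}
|\mathcal R|/n\le16u^{-2}+2C_1u^{-3/2}\le C_2u^{-3/2}.
\end{equation}
Every sampled row with $|[\bF\bv]_{i_m}|>u$ is bad or belongs to $\mathcal R$.

The number of possible $\tilde{\bv}$ is at most
$\binom{2n+s}{s}\le(3en/s)^s\le\exp(C_3Mu^{-7/5})$. Under either sampling rule, a
fixed set satisfying (\ref{density}) receives at least $h$ samples with
probability at most $\binom Mh(C_2u^{-3/2})^h$. This is at most $e^{-h}$ if
$h\ge e^2C_2Mu^{-3/2}$. Take $h=\lceil C_4Mu^{-7/5}\rceil$ with
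$C_4=\max\{e^2C_2,C_3+1\}$, and apply a union bound. Except with probability
$\exp(-Mu^{-7/5})$, every $\bv$ satisfies
\begin{equation}
M^{-1}\#\{m:|[\bF\bv]_{i_m}|>u\}\le Cu^{-7/5}.
\end{equation}
There are $\mathcal{O}(\log k)$ levels, and $Mu^{-7/5}\ge K^{-7/5}k^{3/10}$ at each
of them. The bound therefore holds at all levels w.h.p. No element of $\bF\bv$
exceeds $K\sqrt k$ in magnitude, so
$|\bPhi\bv|_{4/3}^{4/3}\le1+C\sum_u(2u)^{4/3}u^{-7/5}$. The sum is bounded because
$4/3<7/5$.

\subsection{Proof of Lemma~\ref{lem_chaos}}
\subsubsection{Reductions}
Adding a vector $\bs\varrho\in\R^n$ to $q(\bze)$ changes each quantity in the lemma
by at most $K^2|\bs\varrho|_2$. Also, $|\bF\bv|_2=\|\bv\|_2$ for all $\bv$. These
facts settle the case $v=0$. By (\ref{flat}), they also allow us to delete the
elements of $\be$ larger than $k^{-1/3}$ in magnitude. After rescaling, assume
$v=1$.

List the non-zero values of $\be$ in random order as $b_1,\ldots,b_l$, with
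$l\le k$, and condition on them. By the subsequence criterion for convergence in
probability, we may treat them as deterministic, with
\begin{equation}
\sum_ab_a^2\to1,\qquad\max_a|b_a|\le Ck^{-1/3}.
\end{equation}
Their positions $j_1,\ldots,j_l$ are a uniform sample without replacement. The
signs $\varepsilon_a=\epsilon_{j_a}$ are uniform, independent, and independent of
the positions. We have $\zeta_i=\sum_ay_{i,a}$, where
$y_{i,a}=\varepsilon_ab_aF_{i,j_a}$.

\subsubsection{Multilinear Approximation}
Let $Y_d(i)=\sum_{|\mathcal J|=d}\prod_{a\in\mathcal J}y_{i,a}$ and
$p_r=\sum_ay_{i,a}^r$, with $i$ uniform on $\{1,\ldots,n\}$. All moments of
$p_1=\zeta_i$ are bounded, because $p_1$ is sub-Gaussian given $i$ and the
positions. The variable $p_2$ is bounded and has mean $\sum_ab_a^2\to1$. Its
variance is at most $K^4\sum_ab_a^4\to0$, since sampling without replacement gives
non-positive covariances. For $r\ge3$, $p_r\to0$ uniformly.

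Consider the formal identity
\begin{equation}
\sum_{d\ge0}Y_d(i)x^d=\exp\Bigl\{\sum_{r\ge1}(-1)^{r-1}p_rx^r/r\Bigr\}.
\end{equation}
It shows that $d!Y_d(i)$ is a polynomial in $p_1,\ldots,p_d$. At $p_2=1$ and
$p_3=\cdots=p_d=0$, this polynomial is the Hermite polynomial
$\mathrm{He}_d(p_1)$. Thus $d!Y_d(i)-\mathrm{He}_d(\zeta_i)\to0$ in $L^2$. Since
$\E[Y_d(i)]=0$ for $d\ge1$, the variable $\zeta_i$ converges to $G$ in moments and
hence in distribution.

Truncating the Hermite expansion of $q$ now gives the following. For each
$\kappa'>0$ there are $D$ and coefficients $q_1,\ldots,q_D$ such that
\begin{equation}\label{expand}
q(\zeta_i)=\bar q+\sum_{d=1}^Dq_dY_d(i)+\varrho_i,\qquad
\limsup\E[|\bs\varrho|_2^2]\le\kappa',
\end{equation}
where $q_1=\E[Gq(G)]$. As $\kappa'$ is arbitrary, it remains to treat each $Y_d$
separately.

\subsubsection{Moment Bounds}
For a deterministic $\bs f\in\R^n$ with $|f_i|\le K^2$, write
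\begin{equation}
\Xi_d(\bs f)=\frac1n\sum_if_iY_d(i)
=\sum_{|\mathcal J|=d}\varepsilon_{\mathcal J}b_{\mathcal J}c_{\mathcal J}(\bs f),
\qquad
c_{\mathcal J}(\bs f)=\frac1n\sum_if_i\prod_{a\in\mathcal J}F_{i,j_a}.
\end{equation}
Here $\varepsilon_{\mathcal J}$ and $b_{\mathcal J}$ are products over
$\mathcal J$. Fix $a\in\mathcal J$. Given the other positions, $j_a$ is uniform on
at least $n-k$ values. Parseval's identity yields
\begin{equation}\label{parseval}
\E\bigl[c_{\mathcal J}^2(\bs f)\bigm|\{j_{a'}\}_{a'\ne a}\bigr]
\le\frac{K^{2d+2}}{n-k}.
\end{equation}
Hence $\E[\Xi_d^2(\bs f)]=\mathcal{O}(1/n)$, uniformly in $\bs f$.

The choice $f_i=1$ proves (a). For (b), take $f_i=F_{i,j}^2$, whose average over
$i$ is one. By Chebyshev's inequality, the expected number of $j$ for which
$|\Xi_d(\bs f)|$ exceeds a given positive constant is $\mathcal{O}(1)$. This proves
(b), because $k\to\infty$.

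For (c), only $d\ge2$ occurs in (\ref{expand}). Let $\bs f_j$ be the $j$th column
of $\bF$. Bonami's lemma states that a polynomial $\Xi$ of degree $d$ in
independent uniform signs satisfies $\E[\Xi^4]\le9^d(\E[\Xi^2])^2$
\cite[Section~9.1]{OD}. Applying it given the positions, we obtain
\begin{equation}
\sum_{j}\E[\Xi_d^4(\bs f_j)]\le9^d\sum_{\mathcal J,\mathcal J'}
b_{\mathcal J}^2b_{\mathcal J'}^2
\sum_j\E[c_{\mathcal J}^2(\bs f_j)c_{\mathcal J'}^2(\bs f_j)].
\end{equation}
Parseval's identity gives $\sum_jc_{\mathcal J}^2(\bs f_j)\le K^{2d}$. If
$\mathcal J'\ne\mathcal J$, apply (\ref{parseval}) to $c_{\mathcal J'}$ with
$a\in\mathcal J'\setminus\mathcal J$. The inner sum is then $\mathcal{O}(1/n)$. The
terms with $\mathcal J'=\mathcal J$ contribute at most
$9^dK^{4d}(\sum_ab_a^4)^d=\mathcal{O}(k^{-4/3})$. Finally,
$\|\bxi\|_{(k)}^4\le k\sum_j\xi_j^4$ for every $\bxi$. Thus
$\E[\|\{\Xi_d(\bs f_j)\}_j\|_{(k)}^4]=\mathcal{O}(k/n+k^{-1/3})\to0$, which
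proves (c).

\subsection{Proof of Lemma~\ref{lem_couple}}
For type~H, let $\hat{\be}=\be/\|\be\|_2$, or a fixed unit vector if $\be=\bs0$.
Given $\bx$, the vector $\bPhi\hat{\be}$ consists of $M$ coordinates of a uniform
point on the sphere of radius $\sqrt n$. Multiply it by an independent factor
distributed as $|\bom'|_2$, where $\bom'\sim\mathcal{N}(\bs0,\bs I_n)$. The result
is a standard Gaussian vector $\bom\approx\bPhi\hat{\be}$.

For type~F, $[\bPhi\be]_m=\zeta_{i_m}$. Given $\bze$, the sample mean of a bounded
function has variance $\mathcal{O}(1/M)$. By Lemma~\ref{lem_chaos}(a), the
empirical distribution of $\bPhi\be$ converges weakly in probability to
$\mathcal{N}(0,v)$. Since $\E[|\bPhi\be|_2^2]=v$, for every $B>0$ we have
\begin{equation}
\E\Bigl[\frac1M\sum_m(\zeta_{i_m}^2-B)_+\Bigr]\to v-\E[\min\{vG^2,B\}].
\end{equation}
The limit vanishes as $B\to\infty$. The convergence therefore also holds in the
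quadratic Wasserstein distance.

Draw $M$ independent standard Gaussian variables. Arrange them in the same order
as the elements of $\bPhi\be$, breaking ties at random, and call the result $\bom$.
Given $\bx$, the elements of $\bPhi\be$ are exchangeable, so their ordering is
uniform. Hence $\bom$ is standard Gaussian given $\bx$. The quantity
$|\bPhi\be-\sqrt v\,\bom|_2$ is the Wasserstein distance between the two empirical
distributions, and it tends to zero in probability.

\subsection{Proof of Lemma~\ref{lem_step}}
\subsubsection{A Sufficient Condition}
Choose $\kappa>0$ with $\delta\theta^2>2(\beta\tau+\kappa)$. Let $\bnu\in\R^n$ be
random, and condition on a $\sigma$-field that determines $\bx$. Suppose that the
following holds w.h.p. We have $\E[\nu_j^2]\le C/M$ for all $j$. Outside a set
$\mathcal B$ of at most $k$ indices, fixed by the conditioning,
\begin{equation}\label{tail}
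\PP\Bigl(|\nu_j|>\frac u{\sqrt k}\Bigr)\le
2\exp\Bigl\{-\frac{(M/k)u^2}{2(\beta\tau+\kappa)+Cu/\sqrt k}\Bigr\}
\quad\text{for all $u>0$}.
\end{equation}
We claim that $\bnu$ then satisfies (\ref{good}). First,
$\E[\|\bnu_{\cS_c\cup\mathcal B}\|_2^2]\le2Ck/M\to0$. Next, the fraction in
(\ref{tail}) divided by $u$ is increasing in $u$. For some $\kappa'>0$, all large
$N$, and all $u\ge\theta$, the fraction is therefore at least
$(1+\kappa')(u/\theta)\log(N/k)$. It follows that
\begin{equation}
\sum_{j\notin\mathcal B}\E\bigl[(|\nu_j|-\theta/\sqrt k)_+^2\bigr]
\le\frac{4N}k\int_\theta^\infty(u-\theta)
\Bigl(\frac Nk\Bigr)^{-(1+\kappa')u/\theta}du\to0 .
\end{equation}
This proves the claim.

\subsubsection{Type H}
Let $\hat{\be}$ be as in the previous proof. Then $\bPhi\hat{\be}$ is $\approx$ a
standard Gaussian vector independent of the $\bom$ in (\ref{a_def}). Properties
(E1)--(E3) give
\begin{equation}
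M^{-1}\ba^\T\bPhi\hat{\be}\pto\tau\E[\alpha^2]\sqrt v=\sqrt v,\qquad
|\ba|_2^2\pto\beta\tau .
\end{equation}
Thus the component of $\bxi$ along $\hat{\be}$ vanishes in probability.

Let $\bxi^\perp$ be the remaining component. Multiply $\bPhi$ on the right by an
orthogonal matrix that fixes $\hat{\be}$. This preserves both $\ba$ and the law of
$\bPhi$. Given $\bx$, the vector $\bxi^\perp$ is therefore spherically symmetric in
the orthogonal complement of $\hat{\be}$. Moreover,
$\|\bxi^\perp\|_2^2\le n|\ba|_2^2/M$. We may write
$\bxi^\perp=\varrho(\bom'-\hat{\be}\hat{\be}^\T\bom')$, where
$\bom'\sim\mathcal{N}(\bs0,\bs I_n)$ is independent of $\bx$ and
$\varrho^2\le(\beta\tau+\kappa)/M$ w.h.p.

Up to a vector of vanishing norm, $\bxi$ is thus dominated element-wise in
magnitude by $\bnu=\{(\beta\tau+\kappa)/M\}^{1/2}\bom'$. This vector meets the
sufficient condition.

\subsubsection{Type F}
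Draw $i_1',\ldots,i_M'$ with replacement. Set $i_m=i_m'$ unless that index has
already been used, and draw $i_m$ uniformly from the unused indices otherwise. This
produces a sample without replacement. The set $\mathcal M=\{m:i_m\ne i_m'\}$ has
expected size at most $M^2/n=o(M)$.

Let $\bPhi'$ and $\ba'$ be built from $\{i_m'\}$, with the same $\bep$ and $\bom$.
Both $\ba$ and $\ba'$ are bounded, so their restrictions to $\mathcal M$ vanish in
$|\cdot|_4$. Lemma~\ref{lem_RIP}, applied to both matrices, gives
$M^{-1}\|\bPhi^\T\ba-(\bPhi')^\T\ba'\|_{(k)}\pto0$. We may therefore assume
sampling with replacement.

Condition on $(\bx,\bep)$. Each element of $M^{-1}\bPhi^\T\ba$ is an average of $M$
independent and uniformly bounded terms. For $\iota\in\{1,2\}$, let
\begin{equation}
q_{\iota,M}(z)=\frac1M\sum_{m=1}^M\E\Bigl[\bigl\{\tau\alpha_m
\chi\bigl(\alpha_mz+\sqrt{1-\alpha_m^2v}\,G\bigr)\bigr\}^\iota\Bigr].
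\end{equation}
These functions are uniformly bounded and uniformly Lipschitz. They converge
locally uniformly to the functions $q_\iota$ in which the average over $m$ is
replaced by the expectation over $\alpha$. Since $|\bze|_2=\|\be\|_2$ is bounded in
probability, $q_{\iota,M}(\bze)\approx q_\iota(\bze)$.
Assumption~\ref{as_chi} gives
\begin{equation}
\E[q_1(\sqrt vG)]=0,\qquad\E[Gq_1(\sqrt vG)]=\sqrt v,\qquad
\E[q_2(\sqrt vG)]=\beta\tau .
\end{equation}

The conditional mean of $M^{-1}\bPhi^\T\ba$ is
$\bs\mu=\bep\odot n^{-1}\bF^\T q_{1,M}(\bze)$, while
$\be=\bep\odot n^{-1}\bF^\T\bze$. Lemma~\ref{lem_chaos}(c), applied to $q_1(z)-z$,
shows that $\|\bs\mu-\be\|_{(k)}\pto0$.

Let $\bnu=M^{-1}\bPhi^\T\ba-\bs\mu$. The conditional variance of $\nu_j$ is at most
$(Mn)^{-1}\sum_iF_{i,j}^2q_{2,M}(\zeta_i)$. This is at most $C/M$ for every $j$. By
Lemma~\ref{lem_chaos}(b), w.h.p.\ it is at most $(\beta\tau+\kappa)/M$ for all but
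$k$ indices. For those indices Bernstein's inequality gives (\ref{tail}). Hence
$\bnu$ satisfies (\ref{good}), and so does $\bxi=\bnu+\bs\mu-\be$.

\end{document}
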